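\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\cA}{\mathcal{A}}
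\newcommand{\cC}{\mathcal{C}}
\newcommand{\HF}{H^m_{\mathcal{F}}}
\newcommand{\LF}{L^2_{\mathcal{F}}}
\newcommand{\mmax}{\mu_{\max}}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ess}[1]{\sigma_{\mathrm{ess}}(#1)}

\begin{document}

\title[The essential spectrum of advective equations]
{A short proof of Shvydkoy's theorem on the essential spectrum of advective equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a flow with exponential stretching, the essential spectrum of an advective equation in a Sobolev space of large order has no circular gaps and contains two solid rings. We give a short proof of this theorem of Shvydkoy. Gaps are excluded by the intermediate value theorem for singular values. The rings are found by estimating a matrix element of the resolvent in two Sobolev norms. We also correct the explicit condition on the order that guarantees the rings.
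\end{abstract}

\keywords{essential spectrum, advective equation, dynamical spectrum, singular values, wave packets}

\maketitle
\tableofcontents

\section{Introduction}

Shortwave instabilities of a steady ideal flow $u$ can be detected by the geometric optics method of Friedlander and Vishik \cite{FV} and of Lifschitz and Hameiri \cite{LH}. The position, frequency and amplitude of a rapidly oscillating disturbance obey the bicharacteristic-amplitude system
\begin{equation}\label{BAS}
x_t=u(x),\qquad \xi_t=-\partial u(x)^{\top}\xi,\qquad b_t=\ba_0(x,\xi)b .
\end{equation}
For the linearized Euler equation, Vishik \cite{V} expressed the essential spectral radius of the evolution operator through the top growth rate of $b$. Shvydkoy \cite{S1} carried the theory over to the advective equations
\begin{equation}\label{pde}
f_t=-(u\cdot\nabla)f+\bA f
\end{equation}
on the torus, where $\bA$ is a pseudodifferential operator of order zero with principal symbol $\ba_0$.

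Let $\bG_t$ be the group of \eqref{pde} on the Sobolev space $\HF$, which may carry a constraint such as $\operatorname{div}f=0$. Let $\Sigma_m$ be the dynamical spectrum of the cocycle $|\xi(t)|^mb(t)$, and let $\mmin^m$, $\mmax^m$ be its end-points. We drop the index $m=0$. Let $\lmin$, $\lmax$ be the extreme growth rates of $\xi(t)$, and put
\[
s=\sup_{k\in\R}\mmin^k,\qquad S=\inf_{k\in\R}\mmax^k .
\]
Section \ref{S:form} has the full definitions. Our purpose is to give a short proof of the main theorem of \cite{S1}, in the following form. Here $\T$ is the unit circle.

\begin{theorem}\label{T:main}
Let $\lmax>0$ and $t\neq0$. For all sufficiently large $|m|$ one has, on $\HF$:
\begin{itemize}
\item[1)] $\Sigma_m=[\mmin^m,\mmax^m]$;
\item[2)] $\mmin^m<s$ and $S<\mmax^m$;
\item[3)] $|\ess{\bG_t}|=\exp\{t\Sigma_m\}$;
\item[4)] $\T\cdot\exp\{t([\mmin^m,s]\cup[S,\mmax^m])\}\subset\ess{\bG_t}$.
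\end{itemize}
More precisely, 1) and 3) hold if
\begin{equation}\label{condA}
|m|\,(\lmax-\lmin)>\mmax-\mmin ,
\end{equation}
and all four statements hold if
\begin{equation}\label{condB}
|m|\,\min\{\lmax,-\lmin\}>\mmax-\mmin .
\end{equation}
For arbitrary $m$, each inequality in 2) implies the inclusion of the corresponding ring in 4).
\end{theorem}

Statements 1)--4) are \cite[Theorem 1.1]{S1}. The quantitative version, \cite[Theorem 6.1]{S1}, asserts all four under \eqref{condA}. For 2) and 4) this needs a correction. In Section \ref{S:sharp} we show that both can fail under \eqref{condA}, and that the bound \eqref{condB} for 2) is sharp. The companion theorem on the generator, \cite[Theorem 6.2]{S1}, is not considered here.

The original proof characterizes $\Sigma_m$ by Ma\~n\'e sequences of the cocycle or its dual. That characterization is obtained in a separate paper \cite{S2} from the Dichotomy Theorem, which goes back to Mather \cite{Ma}. A case analysis and the Stable Manifold Theorem then supply long orbits near Ma\~n\'e points, and approximate eigenfunctions are built in flow-boxes around them. Later, Shvydkoy and Latushkin \cite{SL} related the Fredholm spectrum to the dynamical spectrum through Antonevich's isomorphism theorem for $C^*$-algebras; see also \cite{S3}. For weighted composition operators on $C^1$, Kitover \cite{Ki} has recently obtained annular essential spectra using localized approximate eigenvectors.

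The proof below needs none of these tools and no ergodic theory. After the standard preparations of Sections \ref{S:form} and \ref{S:radius}, it consists of two independent observations.

The first, in Section \ref{S:gaps}, is that a gap at the rate $\mu$, for the group or for the cocycle, prevents $e^{\mu\tau}$ from being a singular value at large times $\tau$. Under \eqref{condA} the intermediate value theorem produces such a singular value. This gives 1) and 3) together.

The second, in Section \ref{S:rings}, gives 4). If $|z|>e^{t\mmax^k}$, the Neumann series in $H^k$ computes the matrix elements of $(z-\bG_t)^{-1}$ between wave packets on one orbit, and they are entries of the cocycle. A bound for the same resolvent in $H^m$ therefore bounds the growth of $|\xi|^mb$.

Several ingredients have known sources. The results of Section \ref{S:radius} are essentially those of \cite{V} and \cite[Section 4]{S1}; we reprove them using a closed operator algebra, in the spirit of \cite{SL}. Lemma \ref{L:ivt} is a finite-time version of the comparison of rates in \cite[Proposition 7.4]{S1}. Singular values are used to detect invariant splittings in \cite{BG}. In Section \ref{S:rings}, the compactness step is that of Fenichel's Uniformity Lemma \cite{Fe}, and the comparison of resolvents on nested spaces is familiar from transfer operators \cite{BT}. The principle that non-periodic orbits create circles of spectrum is Mather's \cite{Ma}.

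\section{Formulation}\label{S:form}

Let $u$ be a smooth divergence-free field on $\T^n$, with flow $\varphi_t$. Functions take values in $\C^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$, and put $\Lambda=(1-\Delta)^{1/2}$, $\|f\|_m=\|\Lambda^mf\|$. The operators $\bU_tf=f\circ\varphi_{-t}$ are unitary on $L^2$. The first two equations of \eqref{BAS} define the flow
\[
\chi_t(\theta)=(x(t),\xi(t))=\big(\varphi_t(x),\,\partial\varphi_t^{-\top}(x)\xi\big),\qquad \theta=(x,\xi),
\]
on $\Omega^n=\T^n\times(\R^n\setminus\{0\})$. Maxima and minima of $0$-homogeneous functions of $\theta$ are taken over the compact set $\K^n=\T^n\times\mathbb{S}^{n-1}$.

\subsection{Pseudodifferential operators}
For $r\in\R$, let $\Psi^r$ be the class of operators
\[
\bQ f(x)=\sum_{\eta\in\Z^n}\tilde\bq(x,\eta)\hat f(\eta)e^{i\eta\cdot x}
\]
whose smooth matrix symbol $\tilde\bq$ satisfies
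\[
|\partial_\xi^\alpha\partial_x^\beta(\tilde\bq-\bq)|\le C_{\alpha,\beta}|\xi|^{r-1-|\alpha|},\qquad|\xi|\ge1,
\]
for some $\bq$ smooth on $\Omega^n$ and positively $r$-homogeneous in $\xi$. We call $\bq$ the \textbf{principal symbol}. We use three classical facts. See \cite{Shu,RT} for the first two and \cite{Se} for the third.
\begin{itemize}
\item[(P1)] Operators in $\Psi^r$ are bounded from $H^m$ to $H^{m-r}$. Under composition, orders add and principal symbols multiply. The adjoint $\bQ^*\in\Psi^r$ has principal symbol $\bq^*$.
\item[(P2)] If $\bQ\in\Psi^r$, then $\bU_{-t}\bQ\bU_t$ and $[u\cdot\nabla,\bQ]$ lie in $\Psi^r$. Their principal symbols are $\bq\circ\chi_t$ and $\frac{d}{dt}\bq\circ\chi_t|_{t=0}$.
\item[(P3)] If $\bQ\in\Psi^0$, then $\|\bQ\|_{\cC}=\max\|\bq\|$, where $\|\cdot\|_{\cC}$ is the norm modulo compact operators.
\end{itemize}
Let $\cA$ be the closure of $\Psi^0$ in the operator norm of $L^2$. By (P3), the map $\bQ\mapsto\bq$ extends continuously to $\cA$. The extension respects products and adjoints, and (P3) remains true for it.

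\subsection{Constraints}
Let $F(\xi)\subset\C^d$ be nonzero subspaces, smooth and $0$-homogeneous in $\xi\ne0$, and let $F(0)$ be any subspace. Denote the orthogonal projection onto $F(\xi)$ by $\bp(\xi)$, and the corresponding Fourier multiplier by $\bPi\in\Psi^0$. We set $\HF=\bPi H^m$ and $\LF=\bPi L^2$. The unconstrained case is $\bPi=\Id$.

In \eqref{pde} we allow any $\bA\in\Psi^0$. As a bounded perturbation of transport, the equation generates a $C_0$-group $\bG_t$ on every $H^m$. As in \cite{S1}, this group is assumed to preserve $\HF$. Since smooth functions are dense in $\HF$, the assumption does not depend on $m$.

\subsection{Essential spectrum}
The (Browder) \textbf{essential spectrum} of a bounded operator $\bT$ is obtained from $\sigma(\bT)$ by removing the isolated points whose Riesz projections have finite rank. It is compact, and at most countably many points are removed. We write $|\ess{\bT}|$ for the set of moduli of its points. Nussbaum's formula \cite{Nu} gives its radius:
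\begin{equation}\label{nuss}
r_{\mathrm{ess}}(\bT)=\lim_{N\to\infty}\|\bT^N\|_{\cC}^{1/N}.
\end{equation}

\subsection{Cocycles and dynamical spectrum}\label{ss:cocycle}
Let $\bB_t(\theta)$ be the fundamental matrix of $b_t=\ba_0(\chi_t\theta)b$, and put
\[
X_t(\theta)=|\xi(t)|/|\xi|,\qquad \bB^m_t(\theta)=X_t(\theta)^m\,\bB_t(\theta).
\]
These are $0$-homogeneous cocycles over $\chi$. We check in Proposition \ref{P:factor} that $\bB_t(\theta)$ maps $F(\xi)$ onto $F(\xi(t))$. Norms, inverses and singular values of $\bB^m_t(\theta)$ always refer to its restriction to $F(\xi)$. Define
\begin{align*}
\mmax^m&=\lim_{t\to\infty}t^{-1}\log\max\|\bB^m_t\|,\\
\mmin^m&=-\lim_{t\to\infty}t^{-1}\log\max\|(\bB^m_t)^{-1}\|.
\end{align*}
The limits exist by subadditivity. The same formulas with $X_t$ in place of $\bB^m_t$ define $\lmax$ and $\lmin$. Since $\det\partial\varphi_t=1$, we have $\lmax\le-(n-1)\lmin$. Thus \textbf{exponential stretching}, $\lmax>0$, implies $n\ge2$ and $\lmin<0$. In that case \eqref{condB} holds for large $|m|$ and implies \eqref{condA}.

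The cocycle $\bB^m$ has a \textbf{dichotomy} at $\mu\in\R$ if there are continuous $0$-homogeneous projections $\bP(\theta)$ of $F(\xi)$, with $\bB^m_t\bP=(\bP\circ\chi_t)\bB^m_t$, and constants $C,\varepsilon>0$ such that
\[
\|e^{-\mu t}\bB^m_t\bP\|+\|e^{\mu t}\bB^m_{-t}(\Id-\bP)\|\le Ce^{-\varepsilon t}\quad\text{on }\K^n,\qquad t\ge0.
\]
The remaining values of $\mu$ form the \textbf{dynamical spectrum} $\Sigma_m$, see \cite{SS}.

A projection that serves for $\mu$ serves for all nearby values, so $\Sigma_m$ is closed. The choice $\bP=\Id$ serves exactly when $\mu>\mmax^m$, and it is then the only choice. The same holds for $\bP=0$ and $\mu<\mmin^m$. Hence $\min\Sigma_m=\mmin^m$ and $\max\Sigma_m=\mmax^m$, as stated in the Introduction.

\subsection{Time reversal}\label{ss:rev}
Replacing $(u,\bA)$ by $(-u,-\bA)$ turns $\bG_t$ into $\bG_t^{-1}$, and so inverts the essential spectrum. It turns $\bB^m_t$ into $\bB^m_{-t}$, and
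\[
(\mmax^m,\ \lmax,\ S)\quad\text{into}\quad(-\mmin^m,\ -\lmin,\ -s).
\]
Conditions \eqref{condA} and \eqref{condB} are unchanged. We therefore assume $t>0$ in all spectral statements, and need to prove 2) and 4) only at the upper end.

\section{Essential spectral radius}\label{S:radius}

We begin with Vishik's formula.

\begin{theorem}\label{T:radius}
For every $m$, one has $r_{\mathrm{ess}}(\bG_t)=e^{t\mmax^m}$ on $\HF$. The set $|\ess{\bG_t}|$ lies in $[e^{t\mmin^m},e^{t\mmax^m}]$ and contains both end-points.
\end{theorem}

It follows from a factorization of the group.

\begin{proposition}\label{P:factor}
For all $m,t\in\R$ one has $\Lambda^m\bG_t\Lambda^{-m}=\bU_t\bW^m_t$ on $L^2$, where $\bW^m_t\in\cA$ has principal symbol $\bB^m_t$. Moreover, $\bB_t(\theta)F(\xi)=F(\xi(t))$.
\end{proposition}

\begin{proof}
The group $\Lambda^m\bG_t\Lambda^{-m}$ solves \eqref{pde} with $\bA$ replaced by
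\begin{equation}\label{Am}
\bA_m=\Lambda^m\bA\Lambda^{-m}+[u\cdot\nabla,\Lambda^m]\Lambda^{-m}\in\Psi^0 .
\end{equation}
By (P2), the principal symbol of $\bA_m$ is $\ba_m=\ba_0+\frac{d}{dt}X_t^m|_{t=0}\,\Id$. So $\bB^m_t$ is the fundamental matrix of $b_t=\ba_m(\chi_t\theta)b$.

On smooth functions, $\bW^m_t=\bU_{-t}\Lambda^m\bG_t\Lambda^{-m}$ satisfies
\begin{equation}\label{ode}
\frac{d}{dt}\bW^m_t=(\bU_{-t}\bA_m\bU_t)\,\bW^m_t,\qquad\bW^m_0=\Id .
\end{equation}
The coefficient lies in $\Psi^0$. It is Lipschitz in $t$ in the operator norm, because $[u\cdot\nabla,\bA_m]$ is bounded. Thus \eqref{ode} can be solved as a linear ODE in the Banach algebra $\cA$, and $\bW^m_t\in\cA$ by uniqueness. Taking principal symbols in \eqref{ode} gives the equation for $\bB^m_t$.

Invariance of $\LF$ means that $\bU_{-t}(\Id-\bPi)\bU_t\bW^0_t\bPi=0$. Taking symbols, we get $\bB_t(\theta)F(\xi)\subset F(\xi(t))$, and the dimensions agree.
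\end{proof}

In particular, the modification of $\ba_0$ made in \cite[Section 3.2]{S1} does not change the cocycle on the fibers. Indeed, differentiating $b=\bp b$ along a solution gives the modified equation $b_t=(\bp\ba_0+\bp_t)b$.

\begin{proof}[Proof of Theorem \ref{T:radius}]
The operator $\bU_t\bW^m_t\bPi$ is the orthogonal sum of zero and a unitary copy of $\bG_t|_{\HF}$. By (P3),
\[
\big\|\bG_t|_{\HF}\big\|_{\cC}=\|\bW^m_t\bPi\|_{\cC}=\max\|\bB^m_t\| .
\]
Now \eqref{nuss} gives the radius, and time reversal gives the lower end-point.
\end{proof}

\subsection{Wave packets}

\begin{definition}
A sequence of smooth scalar functions $e_\nu$ with $\|e_\nu\|=1$ is a \textbf{wave packet} at $\theta\in\Omega^n$ if
\begin{equation}\label{packet}
\nu^{-r}\bQ(b\,e_\nu)=\bq(\theta)b\,e_\nu+o(1)\quad\text{in }L^2,\qquad\nu\to\infty,
\end{equation}
for all $r\in\R$, $\bQ\in\Psi^r$ and $b\in\C^d$.
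\end{definition}

For $r=0$, relation \eqref{packet} extends by continuity to all $\bQ\in\cA$.

\begin{lemma}\label{L:packet}
\textup{(a)} There is a wave packet at every point of $\Omega^n$.

\textup{(b)} If $e_\nu$ is a wave packet at $\theta$, then $\bU_te_\nu$ is one at $\chi_t\theta$.

\textup{(c)} If $e_\nu$, $e'_\nu$ are wave packets at $\theta\ne\theta'$, then $\langle e_\nu,e'_\nu\rangle\to0$.
\end{lemma}

\begin{proof}
(a) Let $\theta=(x_0,\xi_0)$, and let $I_\nu$ be the set of lattice points in the cube of side $2\sqrt\nu$ centered at $\nu\xi_0$. Take for $e_\nu$ the normalized sum $\sum_{\eta\in I_\nu}e^{i\eta\cdot(x-x_0)}$. The function
\[
h_\nu(x,\eta)=\nu^{-r}\tilde\bq(x,\eta)-\bq(x,\xi_0)
\]
and each of its $x$-derivatives tend to zero uniformly on $\T^n\times I_\nu$. Expanding it in a Fourier series in $x$, we find
\[
\|\nu^{-r}\bQ(be_\nu)-\bq(\cdot,\xi_0)be_\nu\|\le|b|\sum_{\zeta\in\Z^n}\max_{\eta\in I_\nu}\|\hat h_\nu(\zeta,\eta)\|\to0 .
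\]
Since $|e_\nu|^2$ is a product of Fej\'er kernels concentrating at $x_0$, we may replace $\bq(\cdot,\xi_0)$ by $\bq(\theta)$.

(b) Apply \eqref{packet} to $\bU_{-t}\bQ\bU_t$ and use (P2).

(c) Some symmetric scalar operator, either $-i\partial_{x_l}$ or multiplication by a smooth real function, has $\bq(\theta)\ne\bq(\theta')$. Symmetry and \eqref{packet} give $(\bq(\theta)-\bq(\theta'))\langle e_\nu,e'_\nu\rangle\to0$.
\end{proof}

Part (c) separates points that differ only in the length of $\xi$. For this reason stagnation points and closed orbits of $u$ will need no special treatment.

\section{Absence of circular gaps}\label{S:gaps}

\begin{theorem}\label{T:gaps}
If $\lmax>0$ and \eqref{condA} holds, then statements 1) and 3) of Theorem \ref{T:main} are true.
\end{theorem}

We use two lemmas. The first says that a hyperbolic splitting excludes the singular value $1$. The second produces this singular value.

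\begin{lemma}\label{L:form}
Let $\bV$ be a bounded operator between Hilbert spaces, whose domain is the sum of two subspaces $Y_-$ and $Y_+$. Suppose that $\|\bV y\|\le\frac12\|y\|$ on $Y_-$ and $\|\bV y\|\ge2\|y\|$ on $Y_+$. Then
\[
\|(\bV^*\bV-\Id)f\|\ge\tfrac34\|f\|\quad\text{for all }f .
\]
\end{lemma}

\begin{proof}
Write $f=y_++y_-$ with $y_\pm\in Y_\pm$, and put $g=y_+-y_-$. By self-adjointness the cross terms cancel in
\begin{align*}
\operatorname{Re}\langle(\bV^*\bV-\Id)f,g\rangle
&=(\|\bV y_+\|^2-\|y_+\|^2)+(\|y_-\|^2-\|\bV y_-\|^2)\\
&\ge\tfrac34(\|y_+\|^2+\|y_-\|^2)=\tfrac38(\|f\|^2+\|g\|^2).
\end{align*}
If $f\neq0$, this forces $g\ne0$. The right side is at least $\frac34\|f\|\|g\|$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{L:ivt}
Assume $\lmax>0$ and \eqref{condA}, and let $\mmin^m<\mu<\mmax^m$. For every sufficiently large $\tau$ there is $\theta\in\K^n$ such that $1$ is a singular value of $e^{-\mu\tau}\bB^m_\tau(\theta)$.
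\end{lemma}

\begin{proof}
Suppose this fails along a sequence $\tau\to\infty$. For large $\tau$, the greatest singular value of $\bB^m_\tau$ exceeds $e^{\mu\tau}$ somewhere, and the least one is below $e^{\mu\tau}$ somewhere. Both are continuous, and $\K^n$ is connected since $n\ge2$. So both inequalities hold everywhere. That is, for all $\theta,\theta'\in\K^n$,
\[
X_\tau(\theta)^m\,\|\bB_\tau(\theta)^{-1}\|^{-1}<e^{\mu\tau}<X_\tau(\theta')^m\,\|\bB_\tau(\theta')\| .
\]
It follows that
\[
\frac{\max X_\tau^m}{\min X_\tau^m}\le\max\|\bB_\tau\|\cdot\max\|\bB_\tau^{-1}\| .
\]
Comparing exponential rates, we get $|m|(\lmax-\lmin)\le\mmax-\mmin$, contrary to \eqref{condA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gaps}]
The end-points are covered by Section \ref{ss:cocycle} and Theorem \ref{T:radius}, and so are the points outside the interval. Let $\mmin^m<\mu<\mmax^m$.

Suppose that $\bB^m$ has a dichotomy at $\mu$. For large $\tau$ and all $\theta$, Lemma \ref{L:form} applies to $\bV=e^{-\mu\tau}\bB^m_\tau(\theta)$, with $Y_-$ the range and $Y_+$ the kernel of $\bP(\theta)$. This contradicts Lemma \ref{L:ivt} and proves 1).

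Next, suppose that $\bT=e^{-\mu t}\Lambda^m\bG_t\Lambda^{-m}$, acting on $\LF$, has no spectrum on the unit circle. For large $N$, Lemma \ref{L:form} applies to $\bV=\bT^N$, with $Y_-$ and $Y_+$ the Riesz subspaces for the inside and the outside of the circle. Fix $N$ so large that Lemma \ref{L:ivt} also applies to $\tau=Nt$. It gives $\theta=(x,\xi)$ and a unit vector $b\in F(\xi)$ with
\[
e^{-2\mu\tau}\bp(\xi)\bB^m_\tau(\theta)^*\bB^m_\tau(\theta)b=b .
\]
Since $\bU_\tau$ is unitary, $\bV^*\bV=e^{-2\mu\tau}\bPi(\bW^m_\tau)^*\bW^m_\tau$ on $\LF$. Take a wave packet $e_\nu$ at $\theta$ and put $f_\nu=\bPi(be_\nu)$. By \eqref{packet}, $\|f_\nu\|\to1$ and $(\bV^*\bV-\Id)f_\nu\to0$. This contradicts Lemma \ref{L:form}.

So the circle $|z|=e^{\mu t}$ meets $\sigma(\bG_t)$ for every such $\mu$. For all but countably many $\mu$ it then meets $\ess{\bG_t}$. Since $|\ess{\bG_t}|$ is closed, 3) follows.
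\end{proof}

\section{The spectral rings}\label{S:rings}

The next result requires no condition on $m$.

\begin{theorem}\label{T:rings}
Let $k,m\in\R$. Every $z$ with $e^{t\mmax^k}<|z|<e^{t\mmax^m}$ lies in the essential spectrum of $\bG_t$ on $\HF$.
\end{theorem}

\begin{proof}
Conjugation by $\Lambda^k$ replaces $\bA$ by the operator $\bA_k$ of \eqref{Am}, the cocycle $\bB$ by $\bB^k$, and the indices $k,m$ by $0,m-k$. So we may assume $k=0$.

Suppose that $z$ is not in the essential spectrum on $\HF$. By Theorem \ref{T:radius}, it is not in the essential spectrum on $\LF$ either. After moving $z$ slightly, we may assume that $z-\bG_t$ is invertible on both spaces. One space contains the other, so the two inverses agree on the smaller one. We denote both by $\bR$. Fix $\rho$ with
\begin{equation}\label{rho}
e^{t\mmax}<|z|<\rho<e^{t\mmax^m}.
\end{equation}

{\sc Step 1.} \emph{Choice of an orbit.}

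There is a point $\theta=(x,\xi)\in\K^n$ such that
\begin{equation}\label{growth}
\|\bB^m_{jt}(\theta)\|\ge\rho^j\quad\text{for all }j\ge1 .
\end{equation}
Otherwise the open sets $\{\|\bB^m_{jt}\|<\rho^j\}$, $j\ge1$, cover $\K^n$, and by compactness those with $j\le J$ suffice. Any orbit segment can then be cut into pieces of $j\le J$ steps on which the norm is below $\rho^j$, and a remainder of fewer than $J$ steps. This gives $\max\|\bB^m_{Nt}\|\le C\rho^N$ for all $N$, contrary to \eqref{rho}.

The points $\chi_{jt}\theta\in\Omega^n$, $j\ge0$, are distinct. If not, then $\chi_{jt}\theta=\theta$ for arbitrarily large $j$. For these $j$ we have $\bB^m_{jt}(\theta)=\bB_{jt}(\theta)$, and \eqref{growth} gives $\rho\le e^{t\mmax}$, again contrary to \eqref{rho}.

{\sc Step 2.} \emph{A matrix element of $\bR$, estimated in $L^2$.}

Fix $j\ge1$. Choose unit vectors $b\in F(\xi)$ and $b'\in\C^d$ with $(\bB_{jt}(\theta)b,b')=\|\bB_{jt}(\theta)\|$. Take a wave packet $e_\nu$ at $\theta$ and put
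\[
f_\nu=\bPi(be_\nu),\qquad g_\nu=b'\,\bU_{jt}e_\nu .
\]
By Proposition \ref{P:factor} and \eqref{packet}, for each fixed $l\ge0$,
\[
\bG_{lt}f_\nu=\bB_{lt}(\theta)b\;\bU_{lt}e_\nu+o(1)\quad\text{in }L^2 .
\]
By Step 1 and Lemma \ref{L:packet}, $\langle\bG_{lt}f_\nu,g_\nu\rangle$ tends to $0$ for $l\ne j$, and to $\|\bB_{jt}(\theta)\|$ for $l=j$. For $N>j$, the identity
\[
\bR=\sum_{l=0}^{N-1}z^{-l-1}\bG_{lt}+z^{-N}\bR\,\bG_{Nt}
\]
therefore yields
\[
\liminf_{\nu\to\infty}|\langle\bR f_\nu,g_\nu\rangle|\ge|z|^{-j-1}\|\bB_{jt}(\theta)\|-|z|^{-N}\|\bR\|_{\LF}\|\bB_{Nt}(\theta)\| .
\]
The left side does not depend on $N$, and the last term tends to zero as $N\to\infty$ by \eqref{rho}. Hence
\begin{equation}\label{lower}
\liminf_{\nu\to\infty}|\langle\bR f_\nu,g_\nu\rangle|\ge|z|^{-j-1}\|\bB_{jt}(\theta)\| .
\end{equation}

{\sc Step 3.} \emph{The same matrix element, estimated in $H^m$.}

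Apply \eqref{packet} to $\Lambda^m\bPi$ at $\theta$, and to $\Lambda^{-m}$ at $\chi_{jt}\theta$. Since $|\xi|=1$, we get $\nu^{-m}\|f_\nu\|_m\to1$ and $\nu^m\|g_\nu\|_{-m}\to X_{jt}(\theta)^{-m}$. Thus
\[
|\langle\bR f_\nu,g_\nu\rangle|\le\|\bR\|_{\HF}\|f_\nu\|_m\|g_\nu\|_{-m}\longrightarrow\|\bR\|_{\HF}X_{jt}(\theta)^{-m}.
\]
Together with \eqref{growth} and \eqref{lower}, this gives
\[
\rho^j\le\|\bB^m_{jt}(\theta)\|\le|z|^{j+1}\|\bR\|_{\HF}\quad\text{for all }j\ge1,
\]
which is impossible because $\rho>|z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Statements 1) and 3) are Theorem \ref{T:gaps}.

Suppose $S<\mmax^m$. By the definition of $S$, Theorem \ref{T:rings} places the open ring $e^{tS}<|z|<e^{t\mmax^m}$ in $\ess{\bG_t}$. Its closure lies there too, and this is the outer ring of 4).

Finally, $\|\bB^m_\tau(\theta)\|\ge X_\tau(\theta)^m/\max\|\bB_\tau^{-1}\|$ for all $\theta$ and $\tau$. Under \eqref{condB} it follows that
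\[
\mmax^m\ge\mmin+\max\{m\lmax,m\lmin\}>\mmax\ge S .
\]
Time reversal gives the other halves of 2) and 4).
\end{proof}

\section{Sharpness of the condition on $m$}\label{S:sharp}

The following example shows that \eqref{condA} implies neither 2) nor 4). Take $n=2$, $d=1$ and no constraints. Let $u=\nabla^\perp\psi$, where $\psi$ is smooth, is supported in a small closed disc $D$ around the origin, and equals $x_1x_2$ near the origin. The origin is a hyperbolic stagnation point and $\det\partial\varphi_t=1$, so
\[
\lambda:=\lmax=-\lmin>0 .
\]
Let $a(x)$ be a smooth function supported away from $D$, with $0\le a\le1=\max a$. Let $\bA\in\Psi^0$ be any operator with principal symbol $a(x)$.

Here $\bB_t=e^{ta(x)}$, so $\mmin=0$ and $\mmax=1$. Condition \eqref{condA} reads $|m|\lambda>\frac12$, and \eqref{condB} reads $|m|\lambda>1$. Since $X_t=1$ outside $D$ and $a=0$ on $D$,
\[
\mmax^k=\max\{1,|k|\lambda\},\qquad S=1 .
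\]
For $\frac12<|m|\lambda\le1$, condition \eqref{condA} holds but $S=\mmax^m$. So 2) fails right up to the bound in \eqref{condB}.

Now let $\frac12<|m|\lambda<1$. By Proposition \ref{P:factor} and (P3), $\bG_t$ differs by a compact operator from $e^{ta}\bU_t$, the group obtained when $\bA$ is multiplication by $a$. Disjointness of the supports gives $(e^{ta}-1)(\bU_t-\Id)=0$, and therefore
\[
(z-1)(z-e^{ta}\bU_t)=(z-e^{ta})(z-\bU_t).
\]
By Theorem \ref{T:radius} with $\bA=0$, the essential spectral radius of $\bU_t$ on $H^m$ is $e^{t|m|\lambda}$. Hence $z-\bG_t$ is Fredholm on the set
\[
\{|z|>e^{t|m|\lambda}\}\setminus[1,e^t].
\]
This set is open, connected and unbounded, so by the analytic Fredholm theorem it contains no essential spectrum. It contains the whole circle $|z|=e^t=e^{tS}$ except one point. Thus 4) fails as well.

\end{document}
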